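# Optimal model selection for density estimation of stationary data under minimal mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study block-resampling penalties, computed on the whole sample, for estimating the marginal density of a stationary sequence. For wavelet spaces, the selected estimator satisfies an oracle inequality with leading constant tending to 1 as soon as the $\beta$-mixing coefficients are summable. This condition is exact: for the Haar spaces, no estimator matches the oracle, even up to a constant, under any nonsummable bound on the coefficients. For $\tau$-mixing data the critical decay is $k^{-3/2}$, and it is $k^{-1}$ for bounded densities. We also treat general collections of models, and we prove the slope heuristic with an explicit deterministic penalty.

*AMS subject classifications:* 62G07, 62G09, 62M99.
*Keywords:* density estimation, optimal model selection, resampling, slope heuristic, weak dependence.

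## 1. Introduction

Penalized least squares chooses among projection estimators of a density by adding to the empirical risk an estimate of its optimism. For independent data, resampling provides such an estimate. It leads to *sharp* oracle inequalities, whose leading constant tends to 1 [Arlot (2009); Lerasle (2012); Arlot and Lerasle (2016)].

For dependent data, Comte and Merlevède (2002) and Lerasle (2009) used penalties involving the mixing coefficients. The closest work to ours is Lerasle (2011), cited below as [L11]. It introduces block-resampling penalties and proves sharp oracle inequalities and the slope heuristic, under three restrictions:

- The coefficients must be $O(k^{-1-\theta})$, with $\theta>2$ for $\beta$-mixing and $\theta>5$ for $\tau$-mixing.
- A series built from the coefficients must be smaller than a given constant.
- Half of the observations are discarded, by the estimator and by the oracle.

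Later procedures lose a constant factor [Asin and Johannes (2017)] or a logarithmic factor [Ammous, Dedecker and Duval (2023)]. For kernel estimators, Hart and Vieu (1990) proved the asymptotic optimality of cross-validation under a strong mixing condition. Hall, Lahiri and Truong (1995) and Claeskens and Hall (2002) studied functions of long-range dependent Gaussian processes.

Summability of the $\beta$-mixing coefficients is the classical condition under which a *single* projection estimator has a variance of the same order as for independent data [Viennet (1997); see Rio (2017) and Dedecker and Merlevède (2017) for weaker coefficients]. Our first main result is that, for wavelet spaces, optimal *selection* requires nothing more. The second is that it cannot be done with less. We use all the data and no smallness condition. The table gives the conditions under which a sharp oracle inequality holds.

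| Setting | [L11] | This paper | Impossible for Haar spaces |
|---|---|---|---|
| $\beta$, wavelets | $\theta>2$ | $\sum\beta_k<\infty$ | any nonsummable bound |
| $\beta$, general models | $\theta>2$ | $\theta>0$ | $\theta=0$ |
| $\tau$, wavelets | $\theta>5$ | $\theta>1/2$ | $\theta<1/2$ |
| $\tau$, wavelets, bounded density | $\theta>5$ | $\theta>0$ | $\theta=0$ |
| $\alpha$, wavelets | not treated | $\theta>0$ | $\theta=0$ |

Our entries refer to pathwise inequalities. The inequality in expectation of [L11] for $\tau$-mixing data is also extended to the whole sample, without the smallness condition but still for $\theta>5$.

Section 2 contains the framework and the assumptions. Sections 3 and 4 state the results for $\tau$- and $\beta$-mixing sequences. The proofs are in Section 5, and the Appendix checks our nondegeneracy assumption.

## 2. Preliminaries

### 2.1. The density estimation framework

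Let $(X_i)_{i\in\mathbb Z}$ be a strictly stationary real sequence whose marginal law $P$ has a density $s\in L^2(\mathbb R)$. We observe $X_1,\dots,X_n$. We write $P_n$ for the empirical measure, $\nu_n=P_n-P$, and $\|\cdot\|$ for the $L^2$-norm.

A model is a closed subspace $S_m$ with an orthonormal basis $(\psi_\lambda)$ such that $b_m^2=\sup_x\sum_\lambda\psi_\lambda^2(x)<\infty$. Put $\chi_m(x)=\sum_\lambda\psi_\lambda(x)\psi_\lambda\in S_m$. Then $\langle\chi_m(x),t\rangle=t(x)$ for $t\in S_m$, and $\|\chi_m(x)\|\le b_m$. Let $s_m$ be the projection of $s$ on $S_m$, and let
$$\widehat s_m=\frac1n\sum_{i=1}^n\chi_m(X_i),\qquad \xi_i^m=\chi_m(X_i)-s_m .$$
Given a finite collection $(S_m)_{m\in\mathcal M_n}$ and a penalty, the selected estimator is
$$\tilde s=\widehat s_{\widehat m},\qquad \widehat m\in\arg\min_{m\in\mathcal M_n}\{\|\widehat s_m\|^2-2P_n\widehat s_m+\operatorname{pen}(m)\}.$$

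### 2.2. Block-resampling penalties

Let $p=p_n$ be any integer with $2\le p\le n\wedge\sqrt n(\ln n)^2$. Cut $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_p$ of length $\lfloor n/p\rfloor$ or $\lceil n/p\rceil$. Unless otherwise stated, the penalty is
$$\operatorname{pen}(m)=K\widehat p(m),\qquad \widehat p(m)=\frac{p}{(p-1)n^2}\sum_{k=1}^p\Big\|\sum_{i\in I_k}\big(\chi_m(X_i)-\widehat s_m\big)\Big\|^2 ,$$
where $K\ge0$ is fixed and $K\ne1$.

For blocks of equal length, this is the penalty $\operatorname{pen}_W(m,C)$ of [L11] applied to all the blocks, with $K=2C/\tilde C_W$. This follows from Fact 0 of [L11], since exchangeable weights satisfy $\operatorname{Cov}(W_1-\overline W,W_2-\overline W)=-\operatorname{Var}(W_1-\overline W)/(p-1)$. For $p=2$ and $n$ even, $4\widehat p(m)$ is the squared distance between the estimators built on the two halves of the sample.

### 2.3. Oracle inequalities and the slope heuristic

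For $K>1$, let $K^*=(K-1)\vee(K-1)^{-1}$ and let $\mathcal O(\varepsilon)$ be the event
$$\|s-\tilde s\|^2\le(1+\varepsilon)K^*\min_{m\in\mathcal M_n}\|s-\widehat s_m\|^2. \tag{2.1}$$
For $K=2$ this is the sharp oracle inequality. For $K<1$, let $\mathcal O(\varepsilon)$ be the event
$$\|\tilde s-s_{\widehat m}\|^2\ge(1-\varepsilon)\|\widehat s_m-s_m\|^2-\frac2{1-K}\|s-s_m\|^2\quad\text{for all }m\in\mathcal M_n. \tag{2.2}$$
It says that the selected model has essentially maximal variance. Together, (2.1) and (2.2) express the slope heuristic of Birgé and Massart (2007): $K=1$ is minimal and $K=2$ is optimal.

### 2.4. Some measures of dependence

Let $\mathcal F_0=\sigma(X_i,i\le0)$ and $\mathcal G_k=\sigma(X_i,i\ge k)$. We use the usual coefficients:

- $\alpha_k=\sup_{A\in\mathcal F_0,B\in\mathcal G_k}|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$.
- $\beta_k=\mathbb E\sup_{B\in\mathcal G_k}|\mathbb P(B|\mathcal F_0)-\mathbb P(B)|$.
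- $\tau_k$ [Dedecker and Prieur (2005)] is the supremum, over $l\geq 1$ and $k\le i_1<\dots<i_l$, of $l^{-1}$ times the expected Wasserstein distance between the law of $(X_{i_1},\dots,X_{i_l})$ and its conditional law given $\mathcal F_0$. The cost is the $\ell^1$-distance.

A sequence of coefficients satisfies AR$(\theta)$ if it is $O(k^{-1-\theta})$. We also use
$$\gamma_k=\int\mathbb E\big|\mathbb P(X_k\le x|\mathcal F_0)-\mathbb P(X_k\le x)\big|\,P(dx),$$
an averaged version of a coefficient of Rio (2017) and Dedecker and Prieur (2005). Fact 4 below gives
$$\gamma_k\le\min\big\{2\alpha_k,\ \|s\|_\infty\tau_k,\ 2\|s\|^{4/3}\tau_k^{2/3}\big\}. \tag{2.3}$$

### 2.5. Main assumptions

**[W]** *Wavelet spaces.* Let $\phi$ be the scaling function of an orthonormal multiresolution analysis. We assume that $\phi$ has bounded variation, vanishes outside an interval $[A_1,A_1+A)$ with integer endpoints, and satisfies $\sum_k\phi(x-k)=1$ for all $x$. Put $\phi_{J,k}=\phi(2^J\cdot-k)$. The collection consists of the closed spans $S_J$ of $(\phi_{J,k})_{k\in\mathbb Z}$, for $1\le J\le\bar J=\lfloor\log_2(2n)\rfloor$.

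This covers the regular wavelets of [L11] and the Haar spaces (dyadic histograms). We have $b_J^2\asymp2^J$.

For general collections we keep two assumptions of [L11].

**(H1)** There is $\kappa_a$ such that, for all $m,m'$, each $t\in S_m+S_{m'}$ can be written $t_m+t_{m'}$, with $t_m\in S_m$, $t_{m'}\in S_{m'}$ and $\|t_m\|\vee\|t_{m'}\|\le\kappa_a\|t\|$.

**(H2)** $\operatorname{Card}\mathcal M_n\le c_{\mathcal M}n^{\alpha_{\mathcal M}}$.

We replace (H4) and the smallness condition S$(\beta)$ of [L11] by a nondegeneracy assumption.

**(ND)** There are $c_0,c_1>0$ such that $\sigma_m^2:=\sum_{k\in\mathbb Z}\mathbb E\langle\xi_0^m,\xi_k^m\rangle\ge c_0b_m^2-c_1$ for all $m$.

The Appendix shows that (H4) and S$(\beta)$ imply (ND). It also shows that (ND) is automatic for [W] and for Fourier spaces when $\sum\beta_k<\infty$. Finally, put
$$R_m=n\|s-s_m\|^2+b_m^2,\qquad R_n^*=\min_{m\in\mathcal M_n}R_m .$$
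For [W], $R_n^*\to\infty$ if and only if $s\notin\bigcup_{J\ge1}S_J$. Assumption (H3) of [L11] implies $R_n^*\ge c(\ln n)^8$.

Constants may depend on the process, on $K$ and on the constants in the assumptions. They never depend on $n$, $p$, $m$ or $\varepsilon$.

Our negative results use the following definition, in which $(\widehat s_J)$ are the Haar projection estimators. A class of stationary processes is **unfavourable** if, for every $\Lambda>1$, there is $c>0$ with the following property. For any sequence of estimators $\check s_n$, the class contains a process with density $s\in L^2\setminus\bigcup_JS_J$ such that
$$\limsup_{n\to\infty}\mathbb P\Big(\|s-\check s_n\|^2\ge\Lambda\min_{J\le\bar J}\|s-\widehat s_J\|^2\Big)\ge c .$$

## 3. Results for $\tau$-mixing sequences

### 3.1. Resampling penalties

**Theorem 3.1.** *Consider [W]. Assume that $(\gamma_k)$ satisfies AR$(\theta)$ for some $\theta>0$, and let $a=(\theta\wedge\frac12)/32$. There is $\kappa$ such that, for all $n$ and all $\varepsilon\in(0,1]$,*
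$$\mathbb P(\mathcal O(\varepsilon))\ge1-\kappa\,\varepsilon^{-2}(R_n^*)^{-a}.$$
*By (2.3), the assumption holds in each of the following cases:*

1. *$(\tau_k)$ satisfies AR$(\theta')$ with $\theta'>1/2$;*
2. *$s$ is bounded and $(\tau_k)$ satisfies AR$(\theta')$ with $\theta'>0$;*
3. *$(\alpha_k)$ satisfies AR$(\theta')$ with $\theta'>0$.*

*Comments:*

- For $K=2$ and $s\notin\bigcup_JS_J$, the ratio of the loss of $\tilde s$ to the loss of the oracle tends to 1 in probability.
- The inequality is pathwise, whereas [L11] obtains only an inequality in expectation for $\tau$-mixing data. The next theorem is of that second kind.

**Theorem 3.2.** *Consider [W] with $\phi$ Lipschitz. Assume that $K>1$, that $R_n^*\ge c(\ln n)^8$, and that $(\tau_k)$ satisfies AR$(\theta)$ with $\theta>5$. There is $\kappa$ such that*
$$\mathbb E\|s-\tilde s\|^2\le\Big(1+\frac{\kappa}{\sqrt{\ln n}}\Big)K^*\,\mathbb E\min_J\|s-\widehat s_J\|^2+\frac\kappa n .$$

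### 3.2. Optimality of the mixing rate

**Theorem 3.3.** *For $0\le\theta<1/2$, the class of $[0,1]$-valued processes with $\tau_k\le k^{-1-\theta}$ for all $k\ge1$ is unfavourable.*

*Comments:*

- The exponent $1/2$ in case 1 of Theorem 3.1 cannot be lowered. Cases 2 and 3 fail at $\theta'=0$, by Theorem 4.3.

## 4. Results for $\beta$-mixing sequences

### 4.1. Resampling penalties

**Theorem 4.1.** *Assume (H1), (H2) and (ND), and that $(\beta_k)$ satisfies AR$(\theta)$ for some $\theta>0$. Let*
$$\vartheta=\frac\theta{1+\theta},\qquad\varepsilon_n=n^{-\vartheta/8}\vee\sqrt{\ln n}\,(R_n^*)^{-\vartheta/4}.$$
*There are $\kappa,\varepsilon_0>0$ such that, for all $n$ and all $\varepsilon\in[\varepsilon_n,\varepsilon_0]$,*
$$\mathbb P(\mathcal O(\kappa\varepsilon))\ge1-\kappa\Big\{n^{-3}+n^{-\theta/2}\Big(\frac{\ln n}\varepsilon\Big)^{2+\theta}\Big\}.$$
*If $\varepsilon_n\to0$, then, for each $\varepsilon>0$, almost surely $\mathcal O(\varepsilon)$ holds for all large $n$.*

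*Comments:*

- Under the assumptions of Theorem 4.1 of [L11], we may take $\varepsilon=(\ln n)^{-1/2}$, as is done there. The failure probability is then $O(n^{-3}+(\ln n)^{3+3\theta/2}n^{-\theta/2})$, compared with $O(n^{-2}+(\ln n)^{4+2\theta}n^{-\theta/2})$ in [L11].
- If $R_n^*$ grows like a power of $n$, the leading constant converges at a polynomial rate.
- The almost sure statement holds for all $\theta>0$, although our bound on the failure probability is summable only for $\theta>2$.

For wavelet spaces, no rate is needed.

**Theorem 4.2.** *Consider [W]. If $\sum_k\beta_k<\infty$ and $s\notin\bigcup_JS_J$, then $\mathbb P(\mathcal O(\varepsilon))\to1$ for every $\varepsilon>0$. In particular, for $K=2$,*
$$\frac{\|s-\tilde s\|^2}{\min_J\|s-\widehat s_J\|^2}\longrightarrow1\quad\text{in probability.}$$

### 4.2. Optimality of the mixing condition

**Theorem 4.3.** *Let $(\bar\beta_k)_{k\ge1}$ be nonincreasing, with $\sum_k\bar\beta_k=\infty$. The class of $[0,1]$-valued processes with $s\le3$ and $\beta_k\le\bar\beta_k$ for all $k\ge1$ is unfavourable.*

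*Comments:*

- Theorems 4.2 and 4.3 give an equivalence for the Haar spaces. The oracle can be matched for every process with $\beta_k\le\bar\beta_k$ and $s\in L^2\setminus\bigcup_J S_J$ if and only if $\sum\bar\beta_k<\infty$.
- For $[0,1]$-valued processes, $\alpha_k\vee\tau_k\le\beta_k$. Theorem 4.3 therefore also applies to these two coefficients.

### 4.3. Slope heuristic

A deterministic equivalent of the ideal penalty is left as an open problem in Section 4.3 of [L11]. For wavelets, it depends only on the probability of ties. Let
$$\kappa_\star=1+2\sum_{k\ge1}\mathbb P(X_k=X_0).$$

**Theorem 4.4.** *Under the assumptions of Theorem 4.2, $\kappa_\star$ is finite and the conclusions of that theorem hold for $\operatorname{pen}(J)=K\kappa_\star2^J/n$. Moreover, $\mathbb P(\widehat J=\bar J)\to1$ if $K<1$, and $2^{\widehat J}/n\to0$ in probability if $K>1$.*

*Comments:*

- The complexity of the selected model jumps at the penalty $\kappa_\star2^J/n$, and twice this penalty is optimal.
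- Without ties, the penalty $2\cdot2^J/n$ of the independent case remains optimal.

### 4.4. Discussion and perspectives

The number of blocks needs no tuning: every $p$ from 2 up to the value used in [L11] is asymptotically optimal.

Several questions remain open. We do not settle the boundary case $\theta=1/2$ for $\tau$-mixing data with an unbounded density. Mere summability is proved sufficient only for $\beta$-mixing data and wavelet spaces. The lower bounds are proved for the Haar spaces. Finally, we do not claim that the condition $\theta>5$ in Theorem 3.2 is optimal.

## 5. Proofs

### 5.1. Notation and a deterministic reduction

The letters $C,c$ denote positive constants that may change from line to line. We omit the index $m$ when it is fixed.

Let $\mathcal P$ be a partition of $\{1,\dots,n\}$ into intervals. Let $\xi_i^{\mathcal P}\in S_m^{\mathcal P}$ have coordinate $\xi_i$ at the interval containing $i$, and 0 elsewhere. Put
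$$N_{\mathcal P}=\Big\|\sum_{i\le n}\xi_i^{\mathcal P}\Big\|=\Big(\sum_{I\in\mathcal P}\Big\|\sum_{i\in I}\xi_i\Big\|^2\Big)^{1/2}.$$
Let $\mathcal P_1$ be the trivial partition and let $\mathcal P_p=\{I_1,\dots,I_p\}$. Set
$$Z_m=\sum_{i\le n}\xi_i^m,\qquad U_m=\frac{N_{\mathcal P_1}}{\sqrt n},\qquad Q_m=\frac{N_{\mathcal P_p}}{\sqrt n},\qquad a_m=n\|s-s_m\|^2 .$$
Then $L_m:=n\|s-\widehat s_m\|^2=a_m+U_m^2$.

**Fact 1.** *Let $c_0>0$ be fixed and let $\varepsilon_0$ be a small enough constant. Let $n^{-1/2}\le\varepsilon\le\varepsilon_0$ and $\Xi\ge0$. Suppose that, for all $m,m'$,*
$$\begin{aligned}|Q_m^2-U_m^2|&\le\varepsilon(R_m+U_m^2)+\Xi,&&\text{(E1)}\\ U_m^2&\ge c_0b_m^2-\varepsilon R_m-\Xi,&&\text{(E2)}\\ n|\nu_n(s_m-s_{m'})|&\le\varepsilon(R_m+R_{m'})+\Xi.&&\text{(E3)}\end{aligned}$$
*If $\Xi=0$, then $\mathcal O(C\varepsilon)$ holds. If $K>1$, then $L_{\widehat m}\le(1+C\varepsilon)K^*\min_mL_m+C\Xi$.*

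*Proof.* Let $Z^{(k)}=\sum_{i\in I_k}\xi_i$ and $w_k=|I_k|/n$. Then
$$n\widehat p(m)=\frac p{(p-1)n}\sum_k\|Z^{(k)}-w_kZ_m\|^2 .$$
Expanding the squares and using $|w_k-1/p|\le1/n$ gives
$$|n\widehat p(m)-U_m^2|\le2|Q_m^2-U_m^2|+4n^{-1/2}(U_m^2+Q_m^2).$$
By (E1),
$$|n\widehat p(m)-U_m^2|\le C\varepsilon(R_m+U_m^2)+C\Xi. \tag{5.1}$$
By (E2), $R_m\le C(L_m+\Xi)$. Up to an additive constant, $n$ times the penalized criterion equals $a_m-U_m^2-2n\nu_n(s_m)+Kn\widehat p(m)$. Hence (5.1) and (E3) give, for every $m$,
$$a_{\widehat m}+(K-1)U_{\widehat m}^2\le a_m+(K-1)U_m^2+C\varepsilon(L_m+L_{\widehat m})+C\Xi .$$
For $K>1$, $a_m+(K-1)U_m^2$ lies between $(1\wedge(K-1))L_m$ and $(1\vee(K-1))L_m$, which gives the bound on $L_{\widehat m}$. For $K<1$ and $\Xi=0$, drop $(1-C\varepsilon)a_{\widehat m}\ge0$ and rearrange to get (2.2). ∎

To check (E3), decompose each $s_m-s_{m'}$ as in (H1) and normalize the two terms. This gives deterministic sets $\mathcal T_m$ of at most $2\operatorname{Card}\mathcal M_n$ unit vectors of $S_m$. For [W], take for $\mathcal T_J$ the normalized nonzero vectors $s_J-s_{J'}$, $J'<J$.

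We have $n\nu_n(t)=\langle t,Z_m\rangle$ for $t\in S_m$, and $\sqrt n\|s_m-s_{m'}\|\le\sqrt{R_m}+\sqrt{R_{m'}}$. Therefore the bounds
$$|\langle t,Z_m\rangle|\le\sqrt n\big(\varepsilon\sqrt{R_m}+y\big)\qquad(m\in\mathcal M_n,\ t\in\mathcal T_m) \tag{5.2}$$
imply (E3), with $C\varepsilon$ in place of $\varepsilon$ and $\Xi=Cy^2/\varepsilon$.

For [W], we write $d=2^J$ and let $\mathcal D_J$ be the partition of $\mathbb R$ into dyadic intervals of length $1/d$. For a finite signed measure $\rho$, put
$$|\rho|_J^2=\sum_k\rho(\phi_{J,k})^2,\qquad|\rho|_*=\sup_J|\rho|_J,\qquad\operatorname{osc}(\rho,I)=\sup_{I'\subset I}|\rho(I')|,$$
where $I'$ ranges over intervals. Thus $\|\int\chi_J\,d\rho\|^2=d|\rho|_J^2$. On an interval, a function of bounded variation is a signed mixture of indicators of subintervals. Hence
$$|\rho|_J^2\le C\sum_{I\in\mathcal D_J}\operatorname{osc}(\rho,I)^2\le C\|\rho\|_{TV}\operatorname{osc}(\rho,\mathbb R). \tag{5.3}$$
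For any points $x_1,\dots,x_r$, the numbers $\sum_i\phi_{J,k}(x_i)$, $k\in\mathbb Z$, add up to $r$, and at most $Ar$ of them are nonzero. By the Cauchy–Schwarz inequality,
$$\Big\|\sum_{i\le r}\chi_J(x_i)\Big\|^2\ge\frac{rd}A. \tag{5.4}$$

### 5.2. Concentration in Hilbert spaces

The next fact is in the spirit of the pathwise martingale inequalities of Beiglböck and Siorpaes (2015).

**Fact 2.** *Let $D_1,\dots,D_N$ be vectors in a Hilbert space. Put $M_k=\sum_{j\le k}D_j$, $r_k=\max_{j\le k}\|M_j\|$ and $u_j=M_{j-1}/r_{j-1}$, with $0/0=0$. Let $V^2=\sum_j\|D_j\|^2$ and $\Gamma=\max_k|\sum_{j\le k}\langle u_j,D_j\rangle|$. Then $|\,\|M_N\|-V|\le8\Gamma$.*

*Proof.* Since $(r_j)$ is nondecreasing, summation by parts gives
$$\Big|\|M_k\|^2-\sum_{j\le k}\|D_j\|^2\Big|=2\Big|\sum_{j\le k}r_{j-1}\langle u_j,D_j\rangle\Big|\le4r_N\Gamma .$$
Thus $r_N^2\le V^2+4r_N\Gamma$, and so $r_N\le V+4\Gamma$. If $V\ge8\Gamma$, we also get $\|M_N\|^2\ge V^2-4\Gamma(V+4\Gamma)\ge(V-8\Gamma)^2$. ∎

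**Fact 3.** *Suppose that the $D_j$ are independent and centered, with $\|D_j\|\le B$ and $\sum_j\sup_{\|u\|\le1}\mathbb E\langle u,D_j\rangle^2\le w$. Let $v=\sum_j\mathbb E\|D_j\|^2$, let $x\ge1$, and let $t$ be a fixed unit vector. Each of the inequalities*
$$\big|\|M_N\|-\sqrt v\big|\le C(\sqrt{wx}+Bx),\qquad|\langle t,M_N\rangle|\le C(\sqrt{wx}+Bx)$$
*holds with probability at least $1-4e^{-x}$.*

*Proof.* Consider a real martingale with increments bounded by $B$ and predictable variation bounded by $w$. By Freedman (1975), its maximal modulus exceeds $\sqrt{2wx}+Bx$ with probability at most $2e^{-x}$. This bounds $\Gamma$ and $\langle t,M_N\rangle$. It also gives $|V^2-v|\le B\sqrt{2vx}+B^2x$, hence $|V-\sqrt v|\le CB\sqrt x$. Now apply Fact 2. ∎

### 5.3. Proof of Theorem 3.1

**Fact 4.** *Let $\pi$ be a probability measure, $G(x)=(\pi-P)((-\infty,x])$ and $\Theta=\int|G|\,dP$. Any family of disjoint intervals satisfies $\sum_I(\pi-P)(I)^2\le8\Theta$. Moreover,*
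$$\Theta\le\|s\|_\infty\|G\|_1,\qquad\Theta\le2\|s\|^{4/3}\|G\|_1^{2/3}.$$

*Proof.* Let $\Phi(u)=u|u|$, so that $(u-v)^2\le2|\Phi(u)-\Phi(v)|$. We have $dG\ge-dP$, and $P$ has no atoms. By the chain rule, the negative variation of $\Phi\circ G$ is at most $2\Theta$. As $\Phi\circ G$ vanishes at $\pm\infty$, its total variation is at most $4\Theta$. This proves the first claim, and in particular $\|G\|_\infty^2\le8\Theta$.

The first bound on $\Theta$ is clear. The second follows from $\Theta\le\|s\|\,\|G\|\le\|s\|\,\|G\|_1^{1/2}(8\Theta)^{1/4}$. ∎

Take for $\pi$ the law of $X_k$ given $\mathcal F_0$. Then $\mathbb E\Theta=\gamma_k$, $\mathbb E\|G\|_1\le\tau_k$ and $\mathbb E|G(x)|\le2\alpha_k$, which proves (2.3). By (5.3),
$$\mathbb E\|\mathbb E(\xi_k|\mathcal F_0)\|^2\le Cd\gamma_k. \tag{5.5}$$
A unit vector $u\in S_J$ satisfies $\pi(u^2)\le Cd\max_{I\in\mathcal D_J}\pi(I)$, and $P(I)\le\|s\|d^{-1/2}$. Hence
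$$\mathbb E\sup_{\|u\|\le1}\mathbb E(u(X_k)^2|\mathcal F_0)\le Cd\,(d^{-1/2}+\gamma_k^{1/2}). \tag{5.6}$$

We may assume $\theta\le1/2$. We may also assume that $n$ and $\varepsilon R_n^*$ are large and that $n^{-1/2}\le\varepsilon\le\varepsilon_0$. The remaining cases follow by increasing $\kappa$, because $R_n^*\le Cn$ and the events $\mathcal O(\varepsilon)$ increase with $\varepsilon$.

Fix $J$, and put $h=\lceil d^{1/16}\rceil$ and $\ell=\lceil d^{1/4}\rceil$. Cut each $I_k$ into *long blocks* with lengths in $[\ell,2\ell)$, and let $\bar{\mathcal P}$ be the resulting partition. Cut each long block into *short blocks* $B_j$ with lengths in $[h,2h)$. Continue into negative times with blocks of length $h$. Let $\mathcal H_j$ be the $\sigma$-field generated by the data up to the end of $B_j$, and put
$$Y_j=\sum_{i\in B_j}\xi_i,\qquad\zeta_j=\mathbb E(Y_j|\mathcal H_{j-1}),\qquad D_j=Y_j-\zeta_j .$$

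*Step 1: martingale approximation.* We use the projection argument of McLeish (1975). By (5.5), for $r\ge1$,
$$\big(\mathbb E\|\mathbb E(\zeta_j|\mathcal H_{j-r})\|^2\big)^{1/2}\le C\sqrt d\sum_{i=1}^{2h}((r-1)h+i)^{-(1+\theta)/2}\le C\sqrt d\,h^{(1-\theta)/2}r^{-(1+\theta)/2}.$$
Let $I$ be a union of short blocks. For $k\geq 1$, let $z_k$ be the $L^2$-norm of
$$\sum_{B_j\subset I}\big[\mathbb E(\zeta_j|\mathcal H_{j-k})-\mathbb E(\zeta_j|\mathcal H_{j-k-1})\big].$$
By orthogonality, $\sum_{k\ge r}z_k^2\le C|I|dh^{-\theta}r^{-1-\theta}$. Apply the Cauchy–Schwarz inequality on each range $r\le k<2r$, with $r$ a power of 2, and sum. This gives
$$\mathbb E\Big\|\sum_{B_j\subset I}\zeta_j\Big\|^2\le\Big(\sum_kz_k\Big)^2\le C|I|dh^{-\theta}. \tag{5.7}$$
Define $N'_{\mathcal P}$ like $N_{\mathcal P}$, with $D_j$ in place of $Y_j$. Then $\mathbb E(N_{\mathcal P}-N'_{\mathcal P})^2\le Cndh^{-\theta}$ for $\mathcal P\in\{\mathcal P_1,\mathcal P_p,\bar{\mathcal P}\}$.

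*Step 2: the martingale part.* Let $\bar D$ be the sum of the $D_j$ over a long block, and let $\mathcal H$ be the past of that block. For an $\mathcal H$-measurable $u$ with $\|u\|\le1$, orthogonality gives
$$\mathbb E(\langle u,\bar D\rangle^2|\mathcal H)\le\sum_j\mathbb E\Big(\Big(\sum_{i\in B_j}u(X_i)\Big)^2\Big|\mathcal H\Big)\le2h\sum_i\mathbb E(u(X_i)^2|\mathcal H).$$
By (5.6), the expectation of the right-hand side is at most $Chd(\ell d^{-1/2}+\ell^{1/2})$. The sum over the at most $n/\ell$ long blocks is at most $Cnd^{15/16}$.

Apply Fact 2 to the vectors $\bar D$, placed in $S_J^{\mathcal P}$ for $\mathcal P=\mathcal P_1$ or $\mathcal P_p$. In both cases $V=N'_{\bar{\mathcal P}}$. Doob's inequality for $\Gamma$ yields
$$\mathbb E(N'_{\mathcal P}-N'_{\bar{\mathcal P}})^2\le Cnd^{15/16}.$$
The same bound holds for $\mathbb E\langle t,\sum_jD_j\rangle^2$, $t\in\mathcal T_J$.

*Step 3: conclusion.* Let $\Delta_J$ be the largest of $|N_{\mathcal P_1}-N_{\bar{\mathcal P}}|$, $|N_{\mathcal P_p}-N_{\bar{\mathcal P}}|$ and $|\langle t,Z_J\rangle|$, $t\in\mathcal T_J$. Steps 1 and 2 give $\mathbb E\Delta_J^2\le CJnd^{1-2a}$. Since $R_J\ge c(d\vee R_n^*)$,
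$$\mathbb P\big(\exists J:\Delta_J>\varepsilon\sqrt{nR_J}\big)\le\frac C{\varepsilon^2}\sum_J\frac{d^{1-a}}{d\vee R_n^*}\le C\varepsilon^{-2}(R_n^*)^{-a}.$$
Outside this event, (E1) and (5.2) hold with $C\varepsilon$ and $\Xi=y=0$.

By (5.4), a long block of length $r$ satisfies $\|\sum\xi_i\|\ge\sqrt{rd/A}-r\|s\|$. This is at least $\frac12\sqrt{rd/A}$ once $d$ exceeds a constant $d_0$. In that case $N_{\bar{\mathcal P}}^2\ge nd/(4A)$, which gives (E2). For $d\le d_0$, (E2) holds because $\varepsilon R_n^*$ is large. Fact 1 concludes the proof. ∎

### 5.4. Proof of Theorems 4.1 and 3.2

We first set up a coupling argument that uses all the data. Suppose that $(c_k)$ is summable and that, for all $m$, all $k\ge1$ and all unit vectors $t,t'\in S_m$,
$$|\mathbb E\langle\xi_0,\xi_k\rangle|\vee|\operatorname{Cov}(t(X_0),t'(X_k))|\le c_kb_m^2. \tag{5.8}$$
We can take $c_k=2\beta_k$. For [W], (5.5) and (2.3) also allow $c_k=C\tau_k^{1/3}$. It follows from (5.8) that
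$$\Big|\mathbb E\Big\|\sum_{i\le r}\xi_i\Big\|^2-r\sigma_m^2\Big|\le2b_m^2\sum_{k\ge1}c_k(k\wedge r). \tag{5.9}$$

Cut $\{1,\dots,n\}$ into consecutive intervals of length $g$, the last one possibly shorter, and colour them cyclically with three colours. Let $\mathcal J_1,\mathcal J_2,\mathcal J_3$ be the colour classes. For $\mathcal P\in\{\mathcal P_1,\mathcal P_p\}$, put $T_{\mathcal J}=\sum_{i\in\mathcal J}\xi_i^{\mathcal P}$. Expanding the squares gives
$$N_{\mathcal P}^2=\sum_{l=1}^3\big(\|T_{\mathcal J_l^c}\|^2-\|T_{\mathcal J_l}\|^2\big),\qquad n=\sum_{l=1}^3\big(|\mathcal J_l^c|-|\mathcal J_l|\big). \tag{5.10}$$
Each of the six sets $\mathcal J$ in (5.10) is a union of *segments* $B_j$ of length at most $2g$, separated by gaps of length at least $g$.

For each such set there are variables $(X_i^*)_{i\in\mathcal J}$ whose segments are independent and have the same laws as the original segments. They can be chosen in either of two ways:

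- each segment differs from the original with probability at most $\beta_g$ [Berbee (1979)];
- or $\mathbb E\sum_{i\in B_j}|X_i-X_i^*|\le|B_j|\tau_g$ [Dedecker and Prieur (2005)].

Let $T_{\mathcal J}^*$ be the coupled sum and let $v_{\mathcal J}=\mathbb E\|T_{\mathcal J}^*\|^2$. There are at most $2n/g+p$ nonempty intersections of a segment with an element of $\mathcal P$. Applying (5.9) to each of them gives
$$\big|v_{\mathcal J}-|\mathcal J|\sigma_m^2\big|\le2nb_m^2\delta_n,\qquad\delta_n=\sum_{k\ge1}c_k\Big(1\wedge k\Big(\frac2g+\frac pn\Big)\Big). \tag{5.11}$$
In particular, $v_{\mathcal J}\le Cnb_m^2$.

*Proof of Theorem 4.1.* Let $g$ be an integer within a constant factor of $\varepsilon\sqrt n/\ln n$. Since $\vartheta<\theta\wedge1$ and $\varepsilon\ge n^{-\vartheta/8}$, we have $\delta_n\le C(1/g+p/n)^\vartheta\le C\varepsilon$.

A unit vector $t\in S_m$ satisfies $Pt^2\le\|s\|b_m$. Combined with (5.8), this shows that the variance of a segment sum in any unit direction of $S_m^{\mathcal P}$ is at most
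$$C|B_j|\Big(\|s\|b_m+\sum_{k\ge1}\big(\|s\|b_m\wedge c_kb_m^2\big)\Big)\le C|B_j|R_m^{1-\vartheta/2}.$$
To see the last inequality, bound $b_m$ by $\sqrt{R_m}$ and split the sum at $k=R_m^{1/(2+2\theta)}$.

Apply Fact 3 to $T_{\mathcal J}^*$ with $w=CnR_m^{1-\vartheta/2}$, $B=4gb_m$ and $x=(2\alpha_{\mathcal M}+3)\ln n$. By the choice of $\varepsilon_n$ and $g$, we have $\sqrt{wx}+Bx\le C\varepsilon\sqrt{nR_m}$. By (H2) and (5.11), with probability at least $1-Cn^{-3}$,
$$\big|\|T_{\mathcal J}^*\|^2-|\mathcal J|\sigma_m^2\big|\le C\varepsilon nR_m,\qquad|\langle t,T_{\mathcal J}^*\rangle|\le C\varepsilon\sqrt{nR_m}. \tag{5.12}$$
These bounds hold for all $m$, all six sets and both partitions. The second one is for $\mathcal P_1$ and $t\in\mathcal T_m$.

With Berbee's coupling, all the coupled sums equal the original ones outside an event of probability at most
$$C(n/g)\beta_g\le Cn^{-\theta/2}(\ln n/\varepsilon)^{2+\theta}.$$
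Then (5.10) and (5.12) give (5.2), with $C\varepsilon$ and $y=0$, and
$$|U_m^2-\sigma_m^2|+|Q_m^2-\sigma_m^2|\le C\varepsilon R_m. \tag{5.13}$$
Since $\varepsilon R_m\ge1$, (5.13) and (ND) imply (E1) and (E2) with $C\varepsilon$ and $\Xi=0$. Fact 1 gives the first claim.

For the second claim, fix a small $\varepsilon$. For all $n\in(2^{j-1},2^j]$, use the same $g=\lfloor\varepsilon2^{j/2}/j\rfloor$ and the same six couplings of $X_1,\dots,X_{2^j}$. These couplings fail with probability $O(j^{2+\theta}2^{-j\theta/2})$, which is summable in $j$. The probability that (5.12) fails is summable in $n$. The Borel–Cantelli lemma concludes the proof. ∎

*Proof of Theorem 3.2.* Here $c_k=C\tau_k^{1/3}=O(k^{-2})$, so (ND) holds by the Appendix. The proof of (5.12) applies with $\vartheta=1/2$ and $\varepsilon=C(\ln n)^{-1/2}$. We now use the second coupling.

Let $y^2$ be the sum of $\|T_{\mathcal J}-T_{\mathcal J}^*\|^2/n$ over the six sets, the two partitions and all $J$. As $\phi$ is Lipschitz,
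$$\|\chi_J(x)-\chi_J(x')\|^2\le Cd\,(1\wedge d|x-x'|)^2\le Cd^2|x-x'|.$$
Hence $\mathbb Ey^2\le Cn^3\tau_g$. This is $o(\varepsilon)$ because $\theta>5$.

We have $|\,\|T\|^2-\|T^*\|^2|\le\varepsilon\|T^*\|^2+2\|T-T^*\|^2/\varepsilon$. So, on the event (5.12), conditions (E1)–(E3) hold with $C\varepsilon$ and $\Xi=Cy^2/\varepsilon$. The complementary event has probability $O(n^{-3})$, and $L_{\widehat J}\le Cn^2$ always holds. Take expectations in Fact 1. ∎

### 5.5. Proof of Theorems 4.2 and 4.4

Without a rate of mixing, a union bound over $J$ is no longer sufficient. We replace it by a Gaussian maximal inequality whose constant does not depend on the number of levels.

**Fact 5.** *Let $\mu$ be a finite measure. Let $G$ be a centered Gaussian process, linear in $t$, such that $\mathbb EG(t)^2\le\mu(t^2)$. Then*
$$\mathbb E\sup_J\sum_kG(\phi_{J,k})^2\le C\mu(\mathbb R).$$

*Proof.* We may assume $\mu(\mathbb R)=1$. On a finite family of functions, the white noise $W$ with intensity $\mu$ has the law of $G$ plus an independent centered Gaussian vector. By Jensen's inequality, it suffices to treat $W$. As in (5.3), it then suffices to bound $\sup_J\sum_{I\in\mathcal D_J}\operatorname{osc}(W,I)^2$.

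Say that a dyadic interval has *type* $r\ge0$ if $2^{-r-1}<\mu(I)\le2^{-r}$. The maximal intervals of type $r$ are disjoint, so there are fewer than $2^{r+1}$ of them. Each of them contains at most one interval of type $r$ from each $\mathcal D_J$, and the levels $J$ at which it does so are consecutive.

Let $\mathcal C_{J,r}$ be the set of maximal intervals of type $r$ that contain an interval of type $r$ from $\mathcal D_J$. As $J$ varies, $\mathcal C_{J,r}$ takes at most $2^{r+2}+1$ values. Also, $\sum_r2^{-r}|\mathcal C_{J,r}|\le2$ for every $J$.

For the maximal intervals of type $r$, the variables $E_I=2^r\operatorname{osc}(W,I)^2$ are independent. Writing $W$ as a time-changed Brownian motion shows that $\mathbb E\exp(E_I/16)\le C$. Bounding a maximum of exponentials by their sum, we get, for a suitable constant $C_1$,
$$\mathbb E\,\Upsilon_r\le C(r+1),\qquad\text{where }\Upsilon_r=\max_J\Big(\sum_{I\in\mathcal C_{J,r}}E_I-C_1|\mathcal C_{J,r}|\Big)_+ .$$
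Finally, for every $J$,
$$\sum_{I\in\mathcal D_J}\operatorname{osc}(W,I)^2\le\sum_r2^{-r}\sum_{I\in\mathcal C_{J,r}}E_I\le2C_1+\sum_r2^{-r}\Upsilon_r .\qquad∎$$

We use the covariance bound of Viennet (1997) in the following form. Let $\mu$ be the sum of $P$ and of both marginals of all the measures $|\mathbb P_{(X_0,X_k)}-P\otimes P|$, $k\ge1$. It is absolutely continuous, with mass at most $1+4\sum\beta_k$. The inequality $2|uv|\le u^2+v^2$ gives, for bounded functions $t_i$,
$$\operatorname{Var}\Big(\sum_it_i(X_i)\Big)\le\sum_i\mu(t_i^2). \tag{5.14}$$

*Proof of Theorem 4.2.* Use the construction of Section 5.4 with $g=\lfloor\sqrt n\rfloor$ and Berbee's coupling. Since $(\beta_k)$ is monotone and summable, $k\beta_k\to0$. Hence the coupling fails with probability $o(1)$. By dominated convergence, $\delta_n\to0$.

Fix one of the six sets $\mathcal J$ and one of the two partitions $\mathcal P$. For the segments $B_j$ and for $I\in\mathcal P$, put
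$$Y_{j,I}=\sum_{i\in B_j\cap I}(\delta_{X_i^*}-P),\qquad\mathbf Y_j^J=\big(Y_{j,I}(\phi_{J,k})\big)_{I,k}\in\ell^2 .$$
In orthonormal coordinates, $T_{\mathcal J}^*=\sqrt d\sum_j\mathbf Y_j^J$. Each segment meets at most $C(\ln n)^2$ elements of $\mathcal P$.

*Step 1: large segments are negligible.* Let $q=\lfloor n^{1/8}\rfloor$ and $\lambda=\sqrt n/(\ln n)^5$. Partition $\mathbb R$ into intervals $H_1,\dots,H_q$ of $P$-measure $1/q$, and put
$$e_j=\sum_{I\in\mathcal P}\sum_{l\le q}|Y_{j,I}(H_l)|\le4g .$$
Call $B_j$ *large* if $e_j>\lambda$, and *small* otherwise. We claim that
$$\sum_j\mathbb E\big(e_j^2\mathbf 1_{e_j>\lambda}\big)=o(n). \tag{5.15}$$

The proof is a Fuk–Nagaev argument by coupling, as in Rio (2017). The variable $e_j$ is the $\ell^1$-norm of a sum of at most $2g$ centered vectors of norm at most 2, in dimension $q'\le Cq(\ln n)^2$. For $\lambda\le y\le4g$, cut $B_j$ into intervals of length $h=\lfloor y/100\rfloor$. Couple the even intervals, and separately the odd ones, with independent intervals.

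Each coupled sum $S$ has summands of norm at most $2h$. By (5.14), $\mathbb E\|S\|_1^2\le Cq'g$. Let $S^\sharp$ be the largest norm of its partial sums. The Hoffmann-Jørgensen inequality [Ledoux and Talagrand (1991), Proposition 6.7] gives $\mathbb P(S^\sharp>3u+2h)\le\mathbb P(S^\sharp>u)^2$. Taking $u=y/10$ and using Doob's inequality, we obtain
$$\mathbb P(e_j>y)\le C\frac gy\,\beta_{\lfloor y/100\rfloor}+C\Big(\frac{q'g}{y^2}\Big)^2 .$$
Integration gives
$$\mathbb E\big(e_j^2\mathbf 1_{e_j>\lambda}\big)\le Cg\Big(\lambda\beta_{\lfloor\lambda/100\rfloor}+\sum_{k\ge\lfloor\lambda/100\rfloor}\beta_k+\frac{q'^2g}{\lambda^2}\Big)=o(g),$$
uniformly in $j$. This proves (5.15). In particular, the expected number of large segments is $O((\ln n)^{10})$.

*Step 2: decomposition of a segment.* On each $H_l$, the measure $Y_{j,I}$ is the difference of two positive measures, the empirical one and a multiple of $P$. Rescale the heavier one so that it has the mass of the lighter one, and call $Y''_{j,I}$ the resulting difference. Put $Y'_{j,I}=Y_{j,I}-Y''_{j,I}$. Then $\|Y'_{j,I}\|_{TV}=\sum_l|Y_{j,I}(H_l)|$.

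Let $r=|B_j\cap I|$. On each $H_l$, the measure $Y''_{j,I}$ has total mass zero and variation at most $2r/q$. By (5.3), $|Y''_{j,I}|_*\le Cr/\sqrt q$. Hence, for any signs $\varsigma=(\varsigma_I)$, the measure $Y_j^\varsigma=\sum_I\varsigma_IY_{j,I}$ can be written
$$Y_j^\varsigma=Y_j'+Y_j'',\qquad\|Y_j'\|_{TV}\le e_j,\qquad|Y_j''|_*\le Cg/\sqrt q. \tag{5.16}$$
For independent uniform signs, $\|\mathbf Y_j^J\|^2=\mathbb E_\varsigma|Y_j^\varsigma|_J^2$. So on a small segment, $|Y_j^\varsigma|_*$ and $\|\mathbf Y_j^J\|$ are at most $C\lambda$.

*Step 3: a uniform bound on the remainder.* Fix $J_*\ge2$. For $J\ge J_*$, call the index $(J,k)$ *heavy* if the support of $\phi_{J,k}$ has $\mu$-measure larger than $1/J$. There are at most $CJ$ heavy indices at level $J$. Hence there are $\mathsf h\le C(\ln n)^2$ of them with $J\le\bar J$.

Let $F$ be the union of the supports of all the heavy indices. Its Lebesgue measure is at most $C\sum_{J\ge J_*}J2^{-J}$. So $\mu(F)\to0$ as $J_*\to\infty$.

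Define $\mathbf V_j^J$ as follows. It is 0 if $B_j$ is large. If $B_j$ is small, it is $\mathbf Y_j^J$ with its heavy coordinates set to zero. Put $D_j^J=\mathbf V_j^J-\mathbb E\mathbf V_j^J$. We claim that
$$\mathbb E\max_{J_*\le J\le\bar J}\Big\|\sum_j(\mathbf Y_j^J-D_j^J)\Big\|^2\le Cn\mu(F)+o(n). \tag{5.17}$$

Let $(\zeta_j)$ be independent standard Gaussian variables. By symmetrization [Ledoux and Talagrand (1991), Lemmas 6.3 and 4.5], the left-hand side is at most $C\,\mathbb E\max_J\|\sum_j\zeta_j(\mathbf Y_j^J-\mathbf V_j^J)\|^2$. Averaging over $\varsigma$, it suffices to bound, for fixed signs,
$$\mathrm I=\mathbb E\Big|\sum_{j\text{ large}}\zeta_jY_j^\varsigma\Big|_*^2,\qquad\mathrm{II}=\mathbb E\max_J\sum_{k:\,(J,k)\text{ heavy}}\Big(\sum_{j\text{ small}}\zeta_jY_j^\varsigma(\phi_{J,k})\Big)^2 .$$

For I, use (5.16). Given the data, the Gaussian process $\sum_{\text{large}}\zeta_jY_j'$ satisfies the assumption of Fact 5 with the measure $\sum_{\text{large}}\|Y_j'\|_{TV}|Y_j'|$. This measure has mass at most $\sum_{\text{large}}e_j^2$, so the contribution of the $Y_j'$ is $o(n)$ by (5.15). By the triangle inequality, the $Y_j''$ contribute $O(g^2(\ln n)^{20}/q)=o(n)$.

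For II, let $y_j\in\mathbb R^{\mathsf h}$ list the values $Y_j^\varsigma(\phi_{J,k})$ at the heavy indices. Given the data, the Gaussian vector in II has covariance $\widehat\Sigma=\sum_{\text{small}}y_jy_j^\top$. Let $\Sigma$ be the Gram matrix of the heavy functions in $L^2(\mathbf 1_F\mu)$. By (5.14), $\mathbb E\widehat\Sigma\preceq n\Sigma$. By independence, the Hilbert–Schmidt norm $\varrho$ of $\widehat\Sigma-\mathbb E\widehat\Sigma$ satisfies
$$\mathbb E\varrho^2\le\sum_j\mathbb E\big(\|y_j\|^4\mathbf 1_{j\text{ small}}\big)\le C\mathsf h\lambda^2\cdot n\mathsf h .$$
We have $\widehat\Sigma\preceq n\Sigma+\varrho\,\mathrm{Id}$. Compare with the sum of two independent Gaussian vectors with covariances $n\Sigma$ and $\varrho\,\mathrm{Id}$, and apply Fact 5 to the first one. This gives
$$\mathrm{II}\le Cn\mu(F)+2\mathsf h\,\mathbb E\varrho\le Cn\mu(F)+C\mathsf h^2\lambda\sqrt n=Cn\mu(F)+o(n).$$
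This proves (5.17).

*Step 4: the main part.* We have $\|D_j^J\|\le C\lambda$. The supports of the $\phi_{J,k}$ have bounded overlap, and those that are not heavy have $\mu$-measure at most $1/J$. Thus (5.14) gives $\mathbb E\langle u,D_j^J\rangle^2\le C|B_j|/J$ for every unit vector $u$.

Apply Fact 3 with $x=3\ln J$, and recall that $|\mathcal T_J|<J$. With probability at least $1-C/J_*$, for all $J_*\le J\le\bar J$, the quantities
$$\Big|\,\Big\|\sum_jD_j^J\Big\|-\Big(\sum_j\mathbb E\|D_j^J\|^2\Big)^{1/2}\Big|\qquad\text{and}\qquad\max_{t\in\mathcal T_J}\Big|\Big\langle t,\sum_jD_j^J\Big\rangle\Big|$$
are at most $C\sqrt n\,(\sqrt{\ln J/J}+o(1))$. The second one is considered for $\mathcal P_1$ only.

By (5.17) and the triangle inequality in $L^2$, $(\sum_j\mathbb E\|D_j^J\|^2)^{1/2}$ differs from $(v_{\mathcal J}/d)^{1/2}$ by at most $C\sqrt{n\mu(F)}+o(\sqrt n)$.

*Step 5: conclusion.* Fix a small $\varepsilon>0$ and $\eta>0$. Choose $J_*$ large, and then $n$ large. By Step 4, (5.17) and (5.11), the bounds (5.12) hold for all $J\ge J_*$ with probability at least $1-\eta$. Together with (5.10), this gives (5.13) and (5.2) for these levels, with probability at least $1-2\eta$.

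For $J<J_*$, we have $\sigma_J^2+\mathbb E(U_J^2+Q_J^2)\le C2^{J_*}$, while $R_J\ge R_n^*\to\infty$. So (5.13) and (5.2) hold for these levels with probability tending to 1. Assumption (ND) holds by the Appendix. Fact 1 concludes the proof. ∎

*Proof of Theorem 4.4.* Since $P$ has no atoms, $\mathbb P(X_k=X_0)\le\beta_k$, and $\kappa_\star$ is finite. For $k\ge0$,
$$d^{-1}\mathbb E\langle\xi_0,\xi_k\rangle=\mathbb E\sum_l\phi_{J,l}(X_0)\phi_{J,l}(X_k)-d^{-1}\|s_J\|^2 .$$
The sum is bounded and vanishes when $|X_0-X_k|\ge A/d$. On $\{X_0=X_k\}$ it equals $\Psi(dX_0)$, where $\Psi=\sum_l\phi^2(\cdot-l)$ is bounded, 1-periodic and has mean 1.

The measure $\mathbb P(X_0\in\cdot\,,X_0=X_k)$ is absolutely continuous. By Fejér's lemma on periodic functions, the display therefore tends to $\mathbb P(X_0=X_k)$. Dominated convergence and (5.8) give $\sigma_J^2/2^J\to\kappa_\star$.

As $R_n^*\to\infty$, (5.13) now yields $|U_J^2-\kappa_\star2^J|\le C\varepsilon R_J$ for all $J$, with probability tending to 1. This is (5.1) for the new penalty, so the proof of Fact 1 applies.

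If $K<1$, take $m=\bar J$ in (2.2). Since $a_{\bar J}=o(n)$ and $R_J\le Cn$, we get $2^{\widehat J}\ge2^{\bar J}-C\varepsilon n$. For small $\varepsilon$ this forces $\widehat J=\bar J$. If $K>1$, then $c2^{\widehat J}\le L_{\widehat J}\le C\min_JL_J\le CR_n^*=o(n)$. ∎

### 5.6. Proof of Theorems 3.3 and 4.3

We use a two-point argument at infinitely many scales. Fix $M\ge1$. We shall build processes indexed by $\omega\in\{0,1\}^{\mathbb N}$, together with integers $J(j)\ge J(j-1)+2$ and increasing integers $n_j\ge2^{J(j)}$. We start from $J(0)=0$ and $n_0=1$. Put
$$E_j=[2^{-J(j)},2^{1-J(j)}),\qquad v_j^2=2^j2^{J(j)}/n_j .$$

In both constructions, the density is a constant on $[0,1)$ plus, for each $j$, a nonzero nonnegative function supported on $E_j$ and constant on each half of $E_j$. It therefore belongs to no $S_J$. The $j$th function is constant on $E_j$ when $\omega_j=0$. Changing $\omega_j$ only moves mass between the two halves of $E_j$.

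**Fact 6.** *Consider two values of $\omega$ that differ only at $j$. Let $s^i$ and $\mathbb P_i$ be the density and the law of $X_1,\dots,X_{n_j}$ when $\omega_j=i$. Write $J=J(j)$, $n=n_j$ and $v=v_j$. Suppose that, for all such pairs and for an absolute constant $C_0$,*

(i) $\|s^1-s^0\|\ge Mv/2$ *and* $\|s^0-s^0_J\|\le C_0v$;

(ii) $\mathbb E_1\|\widehat s_{J+1}-s^1_{J+1}\|^2\le C_0^2v^2$;

(iii) $\mathbb E_0(d\mathbb P_1/d\mathbb P_0)^2\le e^{2M^2}$.

*Then the property defining an unfavourable class holds for this family, with $\Lambda=(M/12C_0)^2$ and $c=e^{-2M^2}/8$.*

*Proof.* Let $\mathcal E=\{\|\widehat s_{J+1}-s^1_{J+1}\|\le2C_0v\}$. By (ii), $\mathbb P_1(\mathcal E)\ge3/4$. We have $s^1-s^0\in S_{J+1}\ominus S_J$. So on $\mathcal E$, both $\|\widehat s_{J+1}-s^1\|$ and $\|\widehat s_J-s^0\|$ are at most $3C_0v$.

By (i), $\mathcal E$ is the union of the two events $\mathcal E_i=\mathcal E\cap\{\|\check s_n-s^i\|\ge Mv/4\}$. On $\mathcal E_i$, the ratio to the oracle for $s^i$ is at least $\Lambda$. Either $\mathbb P_1(\mathcal E_1)\ge3/8$ or $\mathbb P_1(\mathcal E_0)\ge3/8$. In the second case, (iii) and the Cauchy–Schwarz inequality give $\mathbb P_0(\mathcal E_0)\ge(3/8)^2e^{-2M^2}\ge c$.

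Thus, for each $j$, the set of $\omega$ for which the ratio at $n_j$ is at least $\Lambda$ with probability at least $c$ has measure at least $1/2$ under fair coin tossing. By Fatou's lemma, some $\omega$ belongs to infinitely many of these sets. ∎

Since $M$ is arbitrary, it remains to build the processes.

*Proof of Theorem 4.3.* Replace $\bar\beta_k$ by $\bar\beta_k\wedge k^{-1}$. The series still diverges, by Cauchy condensation. For $a\ge1$, let $\pi_a=(\bar\beta_{2^a}-\bar\beta_{2^{a+1}})/2$. Then
$$\sum_a\pi_a\le\tfrac14,\qquad2^a\pi_a\le\tfrac12,\qquad\sum_a2^a\pi_a=\infty,$$
where the last relation follows by summation by parts.

Choose successively disjoint finite sets $\mathcal A_j$ of integers such that
$$A_j:=\sum_{a\in\mathcal A_j}2^a\pi_a\in[2^j,2^j+1],\qquad\Pi_j:=\sum_{a\in\mathcal A_j}\pi_a\le\frac{2^{-j}}{n_{j-1}}\wedge2^{-J(j-1)-2}.$$
Define $J(j)$ by $\Pi_j\le2^{-J(j)}<2\Pi_j$. Then choose $n_j\ge M^24^{\max\mathcal A_j}$, with $n_j\ge2^{J(j)}$ and $n_j>n_{j-1}$.

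At each time $t\in\mathbb Z$, independently, place at most one mark. It has type $a\in\bigcup_j\mathcal A_j$ with probability $2^{-a}\pi_a$. A mark of type $a\in\mathcal A_j$ *covers* the times $t,\dots,t+2^a-1$. It carries an independent sign with mean $\omega_j\eta_a$, where $\eta_a=M2^a/\sqrt{n_jA_j}\le1$.

Given the marks and their signs, the $X_i$ are independent. If no mark covers $i$, then $X_i$ is uniform on $[0,1)$. Otherwise, consider the most recent covering mark, and let $\mathcal A_j$ contain its type. Then $X_i$ is uniform on the left or the right half of $E_j$, according to the sign of this mark.

Deleting the marks placed at times $t\le0$ makes $(X_i)_{i\ge k}$ independent of $\mathcal F_0$. It changes this sequence only if one of the deleted marks covers $k$. Hence
$$\beta_k\le2\sum_{a\in\bigcup_j\mathcal A_j,\ 2^a>k}\pi_a\le\bar\beta_k. \tag{5.18}$$
The probability $\pi_a'$ that $X_i$ is governed by a mark of type $a$ lies in $[\pi_a/2,\pi_a]$ and does not depend on $\omega$. In particular, $s\le3$. We now check the assumptions of Fact 6.

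(i) We have
$$\|s^1-s^0\|=2^{J/2}\sum_{a\in\mathcal A_j}\pi_a'\eta_a\ge Mv/2,\qquad\|s^0-s_J^0\|^2\le2\sum_{j'>j}\Pi_{j'}\le2/n\le 2v^2 .$$

(ii) By (5.18), $\sum_{k\le n}\beta_k\le2\sum_{j'\le j}A_{j'}+2n\sum_{j'>j}\Pi_{j'}\le C2^j$. Now apply (5.8) with $c_k=2\beta_k$ and $b_{J+1}^2=2^{J+1}$.

(iii) Only the signs of the marks of types in $\mathcal A_j$ placed in $(-n,n]$ matter. Passing to the observations can only decrease the second moment of the likelihood ratio. So this moment is at most
$$\Big(1+\sum_{a\in\mathcal A_j}2^{-a}\pi_a\eta_a^2\Big)^{2n}=(1+M^2/n)^{2n}\le e^{2M^2}.\qquad∎$$

*Proof of Theorem 3.3.* Put
$$h_j=2^{-J(j)},\qquad\epsilon_j^2=2^{-j}/n_{j-1},\qquad\pi_j=\epsilon_j\sqrt{h_j},\qquad T_j=2^j/\pi_j^2 .$$
Then $\pi_jh_j=\epsilon_j^{-2}2^{3j/2}T_j^{-3/2}$. Since $\theta<1/2$, we can choose $J(j)\ge J(j-1)+2$ so large that $\pi_jh_j\le2^{-j}T_j^{-1-\theta}$. Then choose $n_j\ge M^2T_j$ with $n_j>n_{j-1}$, and put $\eta_j=M\sqrt{T_j/n_j}\le1$.

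Let $(\varsigma_j(i))_{i\in\mathbb Z}$, $j\ge1$, be independent stationary chains of signs. At each step, $\varsigma_j$ is redrawn with probability $1/T_j$ from the law with mean $\omega_j\eta_j$, and is otherwise unchanged.

Independently for each $i$, choose level $j$ with probability $\pi_j$. Then draw $X_i$ uniformly on the half of $E_j$ indicated by $\varsigma_j(i)$. With the remaining probability, draw $X_i$ uniformly on $[0,1)$. The density is square integrable because $\sum_j\epsilon_j^2<\infty$.

Replace the signs at time 0 by independent copies and keep all the later randomness. This gives a copy $(X_i^*)_{i\ge1}$ independent of $\mathcal F_0$, and
$$\tau_k\le\sup_{i\ge k}\mathbb E|X_i-X_i^*|\le\sum_j\pi_jh_je^{-k/T_j}\le k^{-1-\theta}\sup_{u>0}u^{1+\theta}e^{-u}\le k^{-1-\theta}.$$
We check the assumptions of Fact 6.

(i) We have $\|s^1-s^0\|^2=\eta_j^2\pi_j^2/h_j=M^2v^2$, and $\|s^0-s_J^0\|^2\le2\sum_{j'>j}\epsilon_{j'}^2\le2/n$.

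(ii) The Haar wavelets of the intervals $E_{j'}$, $j'>j$, are orthogonal to $S_{J+1}$. So in this model, for $k\ge1$,
$$0\le\mathbb E\langle\xi_0,\xi_k\rangle\le\sum_{j'\le j}(1-1/T_{j'})^k\,\pi_{j'}^2/h_{j'} .$$
The sum of these bounds over $k$ is at most $\sum_{j'\le j}2^{j'}2^{J(j')}\le2nv^2$. Also, $\mathbb E\|\xi_0\|^2\le2^{J+1}\le nv^2$.

(iii) Reveal $\varsigma_j(1)$, the times of the later redraws and their values. The second moment of the likelihood ratio is at most $(1+\eta_j^2)(1+\eta_j^2/T_j)^n\le e^{2M^2}$. ∎

## Appendix

*The assumptions of [L11] imply (ND).* Assumption (H4) of [L11] reads $\mathbb E\|\chi_m(X_0)\|^2\ge c_Db_m^2$, and S$(\beta)$ implies $\sum_{k\ge1}\beta_k\le c_D/128$. By (5.8),
$$\sigma_m^2\ge\Big(c_D-4\sum_{k\ge1}\beta_k\Big)b_m^2-\|s\|^2\ge\frac{31}{32}c_Db_m^2-\|s\|^2 .$$

*A geometric criterion.* Suppose that (5.8) holds with summable $(c_k)$. Suppose also that, for some $c>0$, all $m$, all $r$ and all points $x_i$ in the support of $P$,
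$$\Big\|\sum_{i\le r}\chi_m(x_i)\Big\|^2\ge c\,r\,b_m^2. \tag{A.1}$$
Then $\mathbb E\|\sum_{i\le r}\xi_i\|^2\ge crb_m^2-r^2\|s\|^2$, and (5.9) gives
$$\sigma_m^2\ge\Big(c-2\sum_{k\ge1}c_k\big(1\wedge\tfrac kr\big)\Big)b_m^2-r\|s\|^2 .$$
A large fixed $r$ yields (ND).

*Wavelet spaces.* Condition (A.1) is (5.4).

*Fourier spaces.* Let $P$ be supported in $[0,1]$, and let $S_m$ be the space of trigonometric polynomials of degree at most $m$. Then $b_m^2=2m+1$. The Fejér kernel $F_m$ is nonnegative and $F_m(0)=m+1$. Therefore
$$\Big\|\sum_{j\le r}\chi_m(x_j)\Big\|^2=\sum_{|k|\le m}\Big|\sum_{j\le r}e^{2\pi\mathrm ikx_j}\Big|^2\ge\sum_{j,l\le r}F_m(x_j-x_l)\ge r(m+1),$$
and (A.1) holds with $c=1/2$.
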